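\documentclass[oneside]{amsart}
\usepackage[lmargin=30mm,rmargin=30mm,bmargin=25mm,tmargin=23mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,dsfont,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathds{E}}
\newcommand{\p}{\mathds{P}}
\newcommand{\1}{\mathds{1}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Loc}{L^1_{\mathrm{loc}}(+\infty)}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
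\newcommand{\sC}{\mathscr{C}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Multivariate CLT for L\'evy processes: exact rates]{Multivariate CLT for L\'evy processes: exact rates without assumptions on the scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05; 60G51}
\keywords{Central limit theorem, multivariate L\'evy process, convex, total variation and Wasserstein distances, convergence rates}

\begin{document}

\begin{abstract}
We bound the convex distance from a $d$-dimensional L\'evy process at time $t$ to the nearest Gaussian law, from above and below, by an explicit affine invariant of its L\'evy triplet. The bounds hold for every process and every $t$, and they match up to a lattice term, which is absent for non-singular processes in the Gaussian domain of attraction. It follows that the variance is finite if and only if this distance is integrable against $t^{-1}\D t$ at infinity. This removes all regularity assumptions on the scaling from a theorem of Gonz\'alez C\'azares, Kramer-Bang and Mijatovi\'c. In the domain of non-normal attraction, the integral up to time $T$ grows like the logarithm of the second moment truncated at $\sqrt T$. We also solve their problem on Wasserstein distances: integrability of $\mW_q$ characterises finite variance if and only if $q\le1$, and for every $q>1$ we find the condition that it characterises instead.
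\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X=(X_t)_{t\ge0}$ be a L\'evy process in $\R^d$ with generating triplet $(\Sigma,\gamma,\nu)$ for the cutoff $\1_{\{|v|\le1\}}$, and let $Z$ be a standard Gaussian vector in $\R^d$. We assume throughout that $X$ is genuinely $d$-dimensional, by which we mean that no projection $\ip{u}{X_1}$, $u\ne0$, is almost surely constant. Write $\sK\subset\sC\subset\sB$ for the classes of lower orthants $\prod_j(-\infty,x_j]$, convex Borel sets and all Borel sets. The Kolmogorov, convex and total variation distances and, for $q>0$, the Wasserstein distances are
\[
d_\sA(Y,Y')\coloneqq\sup_{F\in\sA}|\p(Y\in F)-\p(Y'\in F)|,\qquad
\mW_q(Y,Y')\coloneqq\inf\E[|Y-Y'|^q]^{1/\max\{q,1\}},
\]
where $\sA\in\{\sK,\sC,\sB\}$ and the infimum is over couplings. We write $f\in\Loc$ if $f\ge0$ is integrable on some half-line $[M,\infty)$.

Gonz\'alez C\'azares, Kramer-Bang and Mijatovi\'c~\cite[Thm~1.1]{GKM} proved, for $\sA\in\{\sK,\sC\}$, that $\E[|X_1|^2]<\infty$ if and only if $t^{-1}d_\sA(X_t-A(t),B(t)Z)\in\Loc$ for some centering $A$ and some \emph{regular} scaling $B$. Regularity means that the columns of $B(t)$ diverge in norm and that $B(t)^{-1}B(f(t))\to I$ for every non-decreasing $f$ with $f(t)/t\to1$. Their proof uses this condition to obtain regular variation. The criterion therefore leaves open whether an irregular scaling can do better, and it does not give the size of the distance. To address both points we study the errors of best approximation,
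\[
D_\sA(t)\coloneqq\inf_{A,B}d_\sA(X_t-A,BZ),\qquad
w_q(t)\coloneqq\inf_{A,B}\mW_q\big(B^{-1}(X_t-A),Z\big),
\]
where $A\in\R^d$ and the invertible matrix $B$ are chosen freely at each time.\footnote{These functions are Borel: the infima may be restricted to rational $A,B$, and for fixed $A,B$ each distance is lower semicontinuous in $t$.}

\smallskip
\paragraph{\textbf{Question I}} Does integrability still force a finite variance when the scaling is arbitrary, and in which metrics?

\subsection{The variance is finite if and only if the distance to the nearest Gaussian law is integrable}
Call $X$ \emph{non-singular} if, for some $s>0$, the law of $X_s$ has a non-zero absolutely continuous part.

\begin{theorem}\label{thm:equiv}
Let $\sA\in\{\sK,\sC\}$ and $q\in(0,1]$. The following are equivalent.
\begin{itemize}[leftmargin=2.5em,nosep]
\item[\rm(a)] $\E[|X_1|^2]<\infty$.
\item[\rm(b)] $t\mapsto t^{-1}D_\sA(t)\in\Loc$.
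\item[\rm(c)] $t\mapsto t^{-1}w_q(t)\in\Loc$.
\end{itemize}
If $X$ is non-singular, they are also equivalent to
\begin{itemize}[leftmargin=2.5em,nosep]
\item[\rm(d)] $t\mapsto t^{-1}D_\sB(t)\in\Loc$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) The implication (a)$\implies$(b) is due to~\cite{GKM}. The converse shows that their equivalence, and their lower bound in~\cite[Cor.~1.4]{GKM}, hold with no condition on $B$ beyond invertibility.\\
(ii) Non-singularity is necessary in (d), since otherwise $D_\sB\equiv1$.\\
(iii) The range of $q$ in (c) cannot be enlarged, see Theorem~\ref{thm:wass}.
\end{remark}

\paragraph{\textbf{Question II}} How large is $D_\sC(t)$, and how fast does its integral diverge when the variance is infinite?

\subsection{The order of the convex distance is determined by the triplet}
Different directions of $X$ may grow at different speeds, so we truncate the jumps along an ellipsoid adapted to the process. Let $\preceq$ be the usual order on symmetric matrices. For $M\succeq0$ set
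\[
\mE(M)\coloneqq\{v\in\R^d:vv^\intercal\preceq M\},\qquad
V(M)\coloneqq\Sigma+\int_{\mE(M)}vv^\intercal\nu(\D v).
\]
If $M$ is invertible, then $\mE(M)=\{v:|M^{-1/2}v|\le1\}$. The next result is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:S}
For each $t>0$ the equation $M=tV(M)$ has a solution $S(t)\succeq0$ that dominates every $M\succeq0$ with $M\preceq tV(M)$. The matrices $V_t\coloneqq S(t)/t$ are non-decreasing in $t$ and invertible for large $t$.
\end{proposition}

Put $\mE_t\coloneqq\mE(S(t))$. When $S(t)$ is invertible, let $|v|_t\coloneqq|S(t)^{-1/2}v|$ and
\begin{align*}
\rho(t)&\coloneqq\min\{1,\,t\nu(\R^d\setminus\mE_t)\},\qquad
A_*(t)\coloneqq t\gamma+t\int v\big(\1_{\mE_t}(v)-\1_{\{|v|\le1\}}\big)\nu(\D v),\\
\delta(t)&\coloneqq\min\bigg\{1,\ t\int\min\{|v|_t^4,1\}\nu(\D v)
+\sup_{|u|=1}\bigg|t\int_{\mE_t}\ip{u}{S(t)^{-1/2}v}^3\nu(\D v)\bigg|\bigg\}.
\end{align*}
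Otherwise let $\rho(t)=\delta(t)=1$. Then $\rho\le\delta$, and neither function changes under an invertible linear map of $X$. Finally, let $\tau(t)\coloneqq\sup\{s\in(0,t]:\rho(s)>1/8\}$, with $\sup\emptyset=0$.

We say that $X$ is in the \emph{domain of attraction} (DoA) if $B(t)^{-1}(X_t-A(t))$ converges weakly to $Z$ for some $A$ and invertible $B$. By Ranga Rao's theorem~\cite{Rao}, this is the same as $D_\sC(t)\to0$. Outside Section~\ref{sec:wass}, positive constants $c,C$ depend only on $d$, while $c_X,C_X$ may also depend on the process. All of them may change from line to line.

\begin{theorem}\label{thm:order}
For every $t>0$,
\begin{align}
c\,\delta(t)&\le D_\sC(t)\le C\big(\delta(t)+\sqrt{\tau(t)/t}\big),\label{eq:order}\\
c\,\rho(t)&\le D_\sC(t)\le C\sum_{k\ge0}2^{-k/2}\rho(2^{-k}t).\label{eq:order-rho}
\end{align}
If $X$ is non-singular and in the DoA, then for all large $t$
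\begin{equation}\label{eq:order-tv}
c\,\delta(t)\le D_\sC(t)\le D_\sB(t)\le C\,\delta(t).
\end{equation}
Whenever $S(t)$ is invertible, the choice $A=A_*(t)$, $B=S(t)^{1/2}$ satisfies all three upper bounds.
\end{theorem}

\begin{remark}\label{rem:order}
(i) By~\eqref{eq:order-rho}, $X$ is in the DoA if and only if $\rho(t)\to0$. In that case $\tau$ is bounded, so the remainder in~\eqref{eq:order} is $O(t^{-1/2})$.\\
(ii) The remainder cannot be lowered in general. For the continuous-time simple random walk on $\mathbb Z$ and $t\ge1$ we have $\delta(t)=1/t$ and $\tau(t)=1$, while $D_\sC(t)\ge\p(X_t=0)\sim(2\pi t)^{-1/2}$.
\end{remark}

Integration gives a quantitative form of Theorem~\ref{thm:equiv}. Let $L(r)\coloneqq\int_{|v|\le r}|v|^2\nu(\D v)$.

\begin{theorem}\label{thm:cumul}
{\rm(a)} For all $0<a<b<\infty$,
\[
c\int_a^b\rho(t)\frac{\D t}{t}\le\int_a^bD_\sC(t)\frac{\D t}{t}\le C+C\int_a^b\rho(t)\frac{\D t}{t}.
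\]
{\rm(b)} If $X$ is in the DoA and $\sA\in\{\sK,\sC\}$, then for all $T\ge1$
\[
c\log\big(1+L(\sqrt T)\big)-C_X\le\int_1^TD_\sA(t)\frac{\D t}{t}\le C\log\big(1+L(\sqrt T)\big)+C_X.
\]
{\rm(c)} The integral $\int_0^1t^{-1}D_\sC(t)\,\D t$ is finite if and only if $\Sigma$ is invertible.
\end{theorem}

The last question was left open in~\cite[\S4.2]{GKM}.

\smallskip
\paragraph{\textbf{Question III}} Does the integrability of $\mW_q$ characterise finite variance?

\subsection{For \texorpdfstring{$q>1$}{q>1}, integrability of \texorpdfstring{$\mW_q$}{Wq} is a strictly stronger condition}
Theorem~\ref{thm:equiv} answers yes for $q\le1$. For larger $q$ the answer is no. Define
\[
\lambda_q(r)\coloneqq r^{2-q}\int_{|v|>r}|v|^q\nu(\D v),\qquad
\phi_q(x)\coloneqq x^{1/q}\big(\log(e+1/x)\big)^{1/2-1/q},
\]
with $\phi_q(0)=0$ and $\phi_q(\infty)=\infty$.

\begin{theorem}\label{thm:wass}
For $q\in(1,2]$, we have $t\mapsto t^{-1}w_q(t)\in\Loc$ if and only if
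\begin{equation}\label{eq:crit}
\int_1^\infty\phi_q(\lambda_q(r))\frac{\D r}{r}<\infty.
\end{equation}
For $q>2$, we have $t\mapsto t^{-1}w_q(t)\in\Loc$ if and only if $\E[|X_1|^q]<\infty$.
\end{theorem}

\begin{example}\label{ex}
Suppose $\nu(\{|v|>r\})\sim r^{-2}(\log r)^{-\alpha}$ with $\alpha>1$, so that the variance is finite. By~\eqref{eq:order-rho}, $D_\sC(t)\asymp(\log t)^{-\alpha}$. Apply Proposition~\ref{prop:wass} below with $K^2=\theta\log\log t$, taking $\theta$ small for the upper bound and large for the lower bound. This gives
\[
w_q(t)\asymp(\log t)^{-\alpha/q}(\log\log t)^{1/2-1/q}\quad(1<q<2),\qquad
w_2(t)\asymp(\log t)^{(1-\alpha)/2}.
\]
These rates are integrable against $t^{-1}\D t$ exactly when $\alpha>q$ and $\alpha>3$, respectively. Also $w_q\equiv\infty$ for $q>2$. Hence, for each $q>1$, there is a process of finite variance for which no normalisation makes $\mW_q$ integrable.
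\end{example}

\subsection{Main contributions and related literature}
The paper makes three contributions: \textbf{(i)} the criterion of~\cite{GKM} is freed from regularity and extended to other metrics; \textbf{(ii)} it is derived from two-sided bounds valid for every L\'evy process at every time; \textbf{(iii)} the Wasserstein problem is solved for all $q>0$.

For random walks on the line, the series criterion goes back to Friedman, Katz and Koopmans~\cite{FKK}, Heyde~\cite{Heyde} and Egorov~\cite{Egorov}. Its direct half was carried over to real L\'evy processes in~\cite{BGM}. Rozovskii~\cite{RozTPA} obtained series criteria for the optimally normed Kolmogorov distance within the DoA on the line. The combination of a tail term with truncated third and fourth moments that appears in $\delta$ comes from his work and that of Hall~\cite{Hall}; see also~\cite{HallBarbour}. For $d=1$ and $X$ in the DoA, \eqref{eq:order} is the continuous-time counterpart of their estimates. Rozovskii also gave upper and lower bounds for sums of random vectors with a prescribed normalisation~\cite{RozUp,RozLow}. What Theorem~\ref{thm:order} adds is an affine-invariant bound for the infimum over all matrix scalings, with constants depending only on $d$ and with no assumption of attraction. Matrix scalings in the DoA were studied by Hahn and Klass~\cite{HK}, and the equation defining $S(t)$ resembles that of an M-estimator of scatter~\cite{Maronna}. We know of no earlier form of Theorem~\ref{thm:cumul}(b).

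On the line, $\mW_1$ is the $L^1$ distance between distribution functions, which Heyde and Nakata~\cite{HN} compared with the Kolmogorov distance for random walks. The rates for $\mW_q$, $q>1$, in~\cite{Rio,Bonis,DMR} concern summands with moments of order greater than two. Wasserstein bounds between infinitely divisible laws are given in~\cite{MR,Autran}. None of these works yields a criterion such as~\eqref{eq:crit}.

\subsection{Strategy for the proofs}
For the upper bounds (Section~\ref{sec:upper}) we replace the smallest jumps by a Gaussian vector and then interpolate between the resulting law and the Gaussian one. The lower bound (Section~\ref{sec:lower}) is proved for a single infinitely divisible law, which is why no regularity in time is needed. It starts from the trigonometric identity used in~\cite[proof of Lem.~3.5]{GKM}, following Heyde. The link with the variance is that $\int\rho(t)t^{-1}\D t$ measures the growth of $\log\det V_t$.

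For $\mW_q$ with $q>1$ (Section~\ref{sec:wass}), normalised jumps of rate $\ve$ are absorbed by the Gaussian tail until their size reaches the order $\sqrt{\log(1/\ve)}$. Truncating at that level produces the logarithm in $\phi_q$.

\section{Proof of the upper bounds in Theorem~\ref{thm:order}}\label{sec:upper}

If $S(t)$ is singular, the upper bounds in~\eqref{eq:order} and~\eqref{eq:order-rho} are trivial. Otherwise the L\'evy--It\^o decomposition gives
\begin{equation}\label{eq:split}
Y_t\coloneqq S(t)^{-1/2}(X_t-A_*(t))=U+J,\qquad\p(J\ne0)\le\rho(t).
\end{equation}
Here $J$ is the normalised sum of the jumps outside $\mE_t$. The vector $U$ is independent of $J$, centred and infinitely divisible, with covariance $I$. Its L\'evy measure is the image of $t\nu|_{\mE_t}$ under $S(t)^{-1/2}$. Since $S(s)\preceq(s/t)S(t)$ for $s\le t$, we have
\begin{equation}\label{eq:basic}
|v|_t^2\le s/t\quad\text{for }v\in\mE_s,\ s\le t,\qquad\text{and}\qquad t\int_{\mE_t}|v|_t^2\nu(\D v)\le d.
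\end{equation}

\begin{proposition}\label{prop:upper}
If $S(t)$ is invertible, then $d_\sC(Y_t,Z)$ satisfies the upper bounds in~\eqref{eq:order} and~\eqref{eq:order-rho}. If $X$ is non-singular and $\rho(t)\to0$, then $d_\sB(Y_t,Z)\le C\delta(t)$ for all large $t$.
\end{proposition}

We need two standard facts about a centred infinitely divisible vector $R$ with covariance $M$ and L\'evy measure $\Pi$ of bounded support. Let $(R_s)$ be the L\'evy process with $R_1=R$, and let $(G_s)$ be an independent Brownian motion with covariance $M$. First, if $M$ is invertible,
\begin{equation}\label{eq:BE}
d_\sC(R,G_1)\le C\int|M^{-1/2}v|^3\Pi(\D v).
\end{equation}
To see this, take $M=I$. The Berry--Esseen inequality for convex sets~\cite{Bentkus} bounds the left side by $Cn\E[|R_{1/n}|^3]$. Kunita's inequality~\cite[Thm~4.4.23]{App} gives $\E[|R_s|^3]\le C(s^{3/2}+s\int|v|^3\Pi(\D v))$. Now let $n\to\infty$ (cf.~\cite[proof of Thm~2.1]{GKM}).

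Second, for $f\in C_b^\infty(\R^d)$ and $F_s(x)\coloneqq\E f(x+R_s+G_{1-s})$, subtracting the two generators gives the interpolation formula (cf.~\cite{HPS})
\begin{equation}\label{eq:interp}
\frac{\D}{\D s}F_s(0)=\int\Big(F_s(v)-F_s(0)-\ip{v}{\nabla F_s(0)}-\tfrac12\ip{v}{\nabla^2F_s(0)v}\Big)\Pi(\D v).
\end{equation}

For any L\'evy measure $\Pi$, write
\[
\Lambda(\Pi)\coloneqq\int\min\{|v|^4,1\}\Pi(\D v),\qquad
\Theta(\Pi)\coloneqq\sup_{|u|=1}\bigg|\int_{|v|\le1}\ip{u}{v}^3\Pi(\D v)\bigg|.
\]

\begin{lemma}\label{lem:smooth}
Suppose that $I\preceq M\preceq2I$ and that $\Pi$ is supported in the closed unit ball. Write $\E e^{i\ip{\xi}{R}}=e^{-\psi(\xi)}$ and assume $N\coloneqq\int(1+|\xi|)^{2d+8}e^{-\Re\psi(\xi)}\D\xi<\infty$. Then
\[
d_\sB(R,G_1)\le C(1+\sqrt N)\big(\Theta(\Pi)+\Lambda(\Pi)\big).
\]
\end{lemma}

\begin{proof}
It suffices to bound $F_1(0)-F_0(0)$ for $f\in C_b^\infty$ with $|f|\le1$. By polarisation, each entry of $\int v^{\otimes3}\Pi(\D v)$ is at most $C\Theta(\Pi)$ in modulus. By Taylor's formula, the right side of~\eqref{eq:interp} is then at most $C(\Theta(\Pi)+\Lambda(\Pi))\max_{|\alpha|\in\{3,4\}}\|\partial^\alpha F_s\|_\infty$ in modulus.

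For $s\le1/2$, the vector $R_s+G_{1-s}$ has $G_{1/2}$ as an independent summand, so $\|\partial^\alpha F_s\|_\infty\le C$. For $s\ge1/2$, it has the summand $R_{1/2}$, whose density $p$ exists because $N<\infty$. Hence $\|\partial^\alpha F_s\|_\infty\le\|\partial^\alpha p\|_1$. We bound this norm by the Fourier method of~\cite{SSW}. The L\'evy--Khintchine formula gives $|\nabla\psi(\xi)|\le C|\xi|$ and $|\partial^\beta\psi|\le C$ for $2\le|\beta|\le d$. Thus $|\partial^\beta(\xi^\alpha e^{-\psi/2})|\le C(1+|\xi|)^{d+4}e^{-\Re\psi/2}$ for $|\alpha|\le4$ and $|\beta|\le d$. The Cauchy--Schwarz inequality and Plancherel's theorem yield
\[
\|\partial^\alpha p\|_1\le C\|(1+|x|)^d\partial^\alpha p\|_2\le C\sqrt N.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:growth}
{\rm(a)} Suppose $\rho(s)\le1/8$ and let $m\coloneqq s\nu(\mE_{2s}\setminus\mE_s)\le\rho(s)$. Then
\[
V_s\succeq(1-2m)V_{2s}\qquad\text{and}\qquad m/2\le\log(\det V_{2s}/\det V_s)\le3m.
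\]
{\rm(b)} If $\rho\le1/8$ on $[s,t]$, then $V_s\succeq\frac34\sqrt{s/t}\,V_t$.
\end{lemma}

\begin{proof}
(a) Let $Q\coloneqq V_{2s}-V_s=\int_{\mE_{2s}\setminus\mE_s}vv^\intercal\nu(\D v)$. On $\mE_{2s}\setminus\mE_s$ we have $|v|_{2s}\le1<|v|_s$. Hence $\tr(V_s^{-1}Q)\ge m$ and $\tr(V_{2s}^{-1}Q)\le2m$. The second bound gives $Q\preceq2mV_{2s}$. Now $\det(I+P)\ge1+\tr P$ for $P\succeq0$, and $\det(I-P)\ge1-\tr P$ for $0\preceq P\preceq I$. Therefore $1+m\le\det V_{2s}/\det V_s\le(1-2m)^{-1}$, and the claim follows because $m\le1/8$.

(b) Choose $n\ge0$ with $2^ns\le t<2^{n+1}s$ and apply (a) at $s,2s,\ldots,2^ns$. This gives $V_s\succeq(3/4)^{n+1}V_t$, and $(3/4)^n\ge2^{-n/2}\ge\sqrt{s/t}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
\underline{Step 1: the bound in~\eqref{eq:order-rho}.} Let $s_k\coloneqq2^{-k}t$. By~\eqref{eq:basic}, the sets $H_k\coloneqq\mE_{s_k}\setminus\mE_{s_{k+1}}$, $k\ge0$, partition $\mE_t\setminus\{0\}$. Moreover $|v|_t\le2^{-k/2}$ on $H_k$, and
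\[
t\int_{H_k}|v|_t^2\nu(\D v)\le\min\{d,s_k\nu(\R^d\setminus\mE_{s_{k+1}})\}\le2d\,\rho(s_{k+1}).
\]
So~\eqref{eq:split} and~\eqref{eq:BE} give
\[
d_\sC(Y_t,Z)\le\rho(t)+Ct\int_{\mE_t}|v|_t^3\nu(\D v)\le\rho(t)+C\sum_{k\ge0}2^{-k/2}\rho(s_{k+1}).
\]

\underline{Step 2: the bound in~\eqref{eq:order}.} We may assume $\delta(t)<1$ and $\tau(t)<t$. Fix $a\in(\tau(t),t]$, so that $\rho\le1/8$ on $[a,t]$. Let $\psi$ be the exponent of $U$. For $1\le|\xi|\le\sqrt{t/a}$ put $s\coloneqq t/|\xi|^2\in[a,t]$. By~\eqref{eq:basic}, $|\ip{\xi}{S(t)^{-1/2}v}|\le1$ on $\mE_s$. Since $1-\cos x\ge x^2/3$ for $|x|\le1$, Lemma~\ref{lem:growth}(b) gives
\begin{equation}\label{eq:decay}
\Re\psi(\xi)\ge\tfrac13\ip{\xi}{V_t^{-1/2}V_sV_t^{-1/2}\xi}\ge|\xi|/4,\qquad1\le|\xi|\le\sqrt{t/a}.
\end{equation}

Write $U=U'+U''$, where $U'$ consists of the Gaussian part and the compensated jumps of $X$ in $\mE_a$. Let $G'$ be an independent centred Gaussian vector with the covariance $V_t^{-1/2}V_aV_t^{-1/2}$ of $U'$, and put $\widetilde U\coloneqq G'+U''$. Since $\sC$ is translation invariant, \eqref{eq:BE} and~\eqref{eq:basic} yield
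\[
d_\sC(U,\widetilde U)\le d_\sC(U',G')\le Ct\,(a/t)^{3/2}\int_{\mE_a}|v|_a^3\nu(\D v)\le C\sqrt{a/t}.
\]
The argument for~\eqref{eq:decay} applies equally to the exponent $\widetilde\psi$ of $\widetilde U$. For $|\xi|>\sqrt{t/a}$, the summand $G'$ alone gives $\Re\widetilde\psi(\xi)\ge\frac38\sqrt{a/t}\,|\xi|^2\ge|\xi|/4$. Hence Lemma~\ref{lem:smooth} applies to $\widetilde U$ with $M=I$ and $N\le C$. By~\eqref{eq:basic}, removing the jumps in $\mE_a$ changes $\Theta$ by at most $d\sqrt{a/t}$, and it does not increase $\Lambda$. Thus
\[
d_\sC(Y_t,Z)\le\rho(t)+C\big(\delta(t)+\sqrt{a/t}\big).
\]
Use $\rho\le\delta$ and let $a\downarrow\tau(t)$.

\underline{Step 3: total variation.} If $\nu=0$, then $Y_t$ has the law of $Z$. Assume $\nu\ne0$ and $\delta(t)<1$. Fix $a$ with $\rho\le1/8$ on $[a,\infty)$ and $\nu(\mE_a)>0$. By Lemma~\ref{lem:growth}(b), $c_XtI\preceq S(t)\preceq C_Xt^{3/2}I$ for $t\ge a$. The jumps in $\mE_a$ then give $\delta(t)\ge c_Xt^{-2}$ for large $t$.

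For some $s$, the law of $X_s$ dominates a non-zero, bounded and integrable function $h_0\ge0$. The law of $X_{2s}$ dominates the continuous function $h_0*h_0$. Hence it dominates $\theta h$ for some $\theta\in(0,1)$ and some probability density $h\in C_c^\infty$. This has two consequences. First, the exponent $\Psi$ of $X_1$ satisfies $\Re\Psi(\xi)\ge c_X\min\{|\xi|^2,1\}$. Second, apart from a component of mass $(1-\theta)^{\lfloor t/(2s)\rfloor}$, the law of $X_t$ has $h$ as a convolution factor. So, for an independent copy $Z'$ of $Z$,
\[
d_\sB(X_t,X_t+t^{-3}Z')\le t^{-3}\|\nabla h\|_1\E|Z|+(1-\theta)^{\lfloor t/(2s)\rfloor}=O(t^{-3}).
\]

Let $\widehat U\coloneqq U+t^{-3}S(t)^{-1/2}Z'$. Its covariance is $M=I+t^{-6}S(t)^{-1}$, and $d_\sB(M^{1/2}Z,Z)=O(t^{-3})$. Its exponent $\widehat\psi$ satisfies~\eqref{eq:decay}. For $|\xi|>\sqrt{t/a}$ we have $|S(t)^{-1/2}\xi|^2\ge c_Xt^{-3/2}|\xi|^2\ge c_Xt^{-1/2}$, and therefore
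\[
\Re\widehat\psi(\xi)\ge t\Re\Psi(S(t)^{-1/2}\xi)-2\rho(t)+\tfrac12t^{-6}|S(t)^{-1/2}\xi|^2
\ge c_X\big(\sqrt t+t^{-8}|\xi|^2\big)-1.
\]
The contribution of these $\xi$ to $N$ tends to zero, so $N\le C$ for large $t$. Lemma~\ref{lem:smooth} applied to $\widehat U$ now gives $d_\sB(Y_t,Z)\le\rho(t)+C\delta(t)+O(t^{-3})$. The last term is $o(\delta(t))$.
\end{proof}

\section{The lower bound and the proofs of Theorems~\ref{thm:equiv}, \ref{thm:order} and~\ref{thm:cumul}}\label{sec:lower}

We prove the lower bound in a metric weaker than the convex and Wasserstein distances. For a random vector $Y$ let
\[
\zeta(Y)\coloneqq\sup_{u,f}|\E f(\ip{u}{Y})-\E f(\ip{u}{Z})|,
\]
where $|u|=1$ and $f\in C^1(\R)$ satisfies $\|f\|_\infty,\|f'\|_\infty,\|f'\|_1\le1$. Integration by parts and the bound $|f(x)-f(y)|\le\min\{2,|x-y|\}$ show that
\begin{equation}\label{eq:zeta}
\zeta(Y)\le d_\sC(Y,Z),\qquad\zeta(Y)\le2\mW_q(Y,Z)\ \ (q>0),\qquad\zeta(Y)\le d_\sK(Y,Z)\ \text{ if }d=1.
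\end{equation}

\begin{proposition}\label{prop:lower}
Let $Y$ be infinitely divisible with triplet $(\Sigma',b,\Pi)$. Put $W\coloneqq\Sigma'+\int_{|v|\le1}vv^\intercal\Pi(\D v)$ and $\eta\coloneqq|b|+\|W-I\|+\Theta(\Pi)+\Lambda(\Pi)$, where $\|\cdot\|$ is the operator norm. Then $\min\{1,\eta\}\le C\zeta(Y)$.
\end{proposition}

\begin{proof}
\underline{Step 1: linearisation.} Suppose $\eta\le1$. Fix a unit vector $u$ and write $\E e^{ix\ip{u}{Y}}=e^{-x^2/2+g(x)}$ by the L\'evy--Khintchine formula. For $|x|\le2$,
\begin{equation}\label{eq:taylor}
\bigg|g(x)-ix\ip{u}{b}+\frac{x^2}{2}\ip{u}{(W-I)u}+\frac{ix^3}{6}\int_{|v|\le1}\ip{u}{v}^3\Pi(\D v)\bigg|\le C\Lambda(\Pi).
\end{equation}
In particular $|g|\le C\eta$ and $|e^g-1-g|\le C\eta^2$ on $[-2,2]$. For $h\in C_c^\infty((0,2))$, the function $F(y)\coloneqq\int h(x)e^{x^2/2+ixy}\D x$ is a Schwartz function, and
\[
\int h(x)(e^{g(x)}-1)\D x=\E F(\ip{u}{Y})-\E F(\ip{u}{Z}).
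\]
Hence, with a constant depending only on $h$ and $d$,
\begin{equation}\label{eq:linear}
\bigg|\int h(x)g(x)\D x\bigg|\le C_h\big(\zeta(Y)+\eta^2\big).
\end{equation}

\underline{Step 2: the four terms of $\eta$.} The identity $4(1-\cos y)-(1-\cos2y)=2(1-\cos y)^2$ gives
\[
\Re\big(g(2x)-4g(x)\big)=2\int\big(1-\cos(x\ip{u}{v})\big)^2\Pi(\D v).
\]
Fix a probability density $k\in C_c^\infty((0,1))$. The function $y\mapsto\int k(x)(1-\cos xy)^2\D x$ is continuous, positive for $y\ne0$, of exact order $y^4$ at zero, and tends to $3/2$ at infinity. So it is at least $c\min\{y^4,1\}$. Applying~\eqref{eq:linear} with $h(x)=k(x/2)/2-4k(x)$, we obtain
\[
\int\min\{\ip{u}{v}^4,1\}\Pi(\D v)\le C\big(\zeta(Y)+\eta^2\big).
\]
Summing over the coordinate vectors $u$ bounds $\Lambda(\Pi)$ in the same way.

Next fix $h_1,h_2,h_3\in C_c^\infty((0,2))$ with $\int h_j(x)x^l\D x=\1_{\{j=l\}}$ for $j,l\in\{1,2,3\}$. By~\eqref{eq:taylor} and~\eqref{eq:linear}, each of the three coefficients in~\eqref{eq:taylor} obeys the same bound, uniformly in $u$. Thus $\eta\le C_1(\zeta(Y)+\eta^2)$ for some $C_1\ge1$ depending only on $d$. It follows that $\eta\le2C_1\zeta(Y)$ whenever $\eta\le\eta_0\coloneqq1/(2C_1)$.

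\underline{Step 3: the case $\eta>\eta_0$.} It remains to show that $\zeta(Y)\ge c$ in this case. If not, there are infinitely divisible $Y_n$ with $\zeta(Y_n)\to0$ and $\eta_n>\eta_0$. All projections of $Y_n$ converge in law to those of $Z$, so $Y_n$ converges in law to $Z$. By the convergence criterion for infinitely divisible laws~\cite[Thm~8.7]{Sato}, this implies $b_n\to0$, $W_n\to I$ and $\Pi_n(\{|v|>\ve\})\to0$ for every $\ve\in(0,1)$. Both $\Theta(\Pi_n)$ and $\Lambda(\Pi_n)$ are at most $\ve\tr W_n+\Pi_n(\{|v|>\ve\})$. Hence $\eta_n\to0$, a contradiction.
\end{proof}

The next result transfers this bound from an arbitrary scaling to $S(t)$.

\begin{corollary}\label{cor:lower}
Let $t>0$, $A\in\R^d$, let $B$ be invertible and put $Y\coloneqq B^{-1}(X_t-A)$. Then $\delta(t)\le C\zeta(Y)$. Moreover, there is $\zeta_0>0$, depending only on $d$, such that $\zeta(Y)\le\zeta_0$ implies $\frac12BB^\intercal\preceq S(t)\preceq2BB^\intercal$.
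\end{corollary}

\begin{proof}
The matrix $S(t)$ depends only on $(t\Sigma,t\nu)$ and is equivariant under invertible linear maps. So we may take $t=1$, $A=0$ and $B=I$, and then $W=V(I)$ and $\Pi=\nu$ in Proposition~\ref{prop:lower}. Choose $\zeta_0$ so that $\zeta(Y)\le\zeta_0$ forces $\eta\le1/8$. If $\zeta(Y)>\zeta_0$, then $\delta(1)\le1\le\zeta(Y)/\zeta_0$.

Otherwise, since $|v|^2\le2|v|^4$ for $|v|^2>1/2$,
\[
V(I/2)\succeq V(I)-2\Lambda(\nu)I\succeq(1-3\eta)I\succeq I/2.
\]
Proposition~\ref{prop:S} gives $S(1)\succeq I/2$. With $r\coloneqq\|S(1)\|$ we also have
\[
S(1)\preceq V(rI)\preceq V(I)+r\nu(\{|v|>1\})I\preceq(1+\eta+r\eta)I,
\]
so $r\le2$. Hence $\mE_1$ differs from the unit ball only within the shell $\{1/2\le|v|^2\le2\}$, whose $\nu$-measure is at most $4\Lambda(\nu)$. Together with $\|S(1)^{-1/2}\|\le\sqrt2$, this gives $\delta(1)\le C(\Lambda(\nu)+\Theta(\nu))\le C\zeta(Y)$.
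\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The class $\sC$ is affine invariant. So the lower bounds follow from Corollary~\ref{cor:lower}, \eqref{eq:zeta} and $\rho\le\delta$. They show that $\rho(t)\to0$ when $X$ is in the DoA. The upper bounds are now given by Proposition~\ref{prop:upper}.
\end{proof}

We turn to integrals. The ellipsoids $\mE_t$ increase with $t$, so
\begin{equation}\label{eq:rho-mono}
\rho(t)\le(t/s)\rho(s)\quad\text{for }s\le t,\qquad\text{and hence}\qquad\rho(t)\le2\int_{t/2}^t\rho(s)\frac{\D s}{s}.
\end{equation}

\begin{lemma}\label{lem:det}
If $\rho\le1/8$ on $[a,2^na]$ for an integer $n\ge1$, then, with absolute constants,
\[
1+\int_a^{2^na}\rho(t)\frac{\D t}{t}\asymp1+\log\frac{\det V_{2^na}}{\det V_a}.
\]
\end{lemma}

\begin{proof}
Let $t_k\coloneqq2^ka$, $\rho_k\coloneqq\rho(t_k)$ and $m_k\coloneqq t_k\nu(\mE_{t_{k+1}}\setminus\mE_{t_k})=\rho_k-\rho_{k+1}/2$. By Lemma~\ref{lem:growth}(a), the logarithm is comparable to
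\[
\sum_{k<n}m_k=\frac12\sum_{k<n}\rho_k+\frac{\rho_0-\rho_n}{2}.
\]
By~\eqref{eq:rho-mono}, $\rho_{k+1}/2\le\rho\le2\rho_k$ on $[t_k,t_{k+1}]$, which completes the proof.
\end{proof}

\begin{corollary}\label{cor:rho}
We have $t^{-1}\rho(t)\in\Loc$ if and only if $\E[|X_1|^2]<\infty$. We have $\int_0^1t^{-1}\rho(t)\D t<\infty$ if and only if $\Sigma$ is invertible.
\end{corollary}

\begin{proof}
Recall that $\E[|X_1|^q]<\infty$ if and only if $\int_{|v|>1}|v|^q\nu(\D v)<\infty$~\cite[Thm~25.3]{Sato}. For large $t$ we have $S(t)\succeq c_XtI$, and if $\Sigma$ is invertible this holds for all $t$. Whenever it holds, $t^{-1}\rho(t)\le\nu(\{|v|^2>c_Xt\})$. Fubini's theorem gives both ``if'' statements.

Suppose $t^{-1}\rho(t)\in\Loc$. Then $\rho(t)\to0$ by~\eqref{eq:rho-mono}, so $\det V_t$ is bounded by Lemma~\ref{lem:det}. As $V_t$ is non-decreasing and eventually invertible, $V_t$ itself is bounded. Since $\mE_t\uparrow\R^d$, we get $\int|v|^2\nu(\D v)<\infty$.

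Similarly, integrability at zero gives $\rho(t)\to0$ as $t\downarrow0$. Lemma~\ref{lem:det} then bounds $\det V_t$ away from zero. Finally $V_t\downarrow\Sigma$, because $\mE_t\downarrow\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cumul}]
Part (a) follows from~\eqref{eq:order-rho}, since $\int_a^b\rho(2^{-k}t)t^{-1}\D t\le k\log2+\int_a^b\rho(t)t^{-1}\D t$. Part (c) follows from (a) and Corollary~\ref{cor:rho}.

For (b) we first show that $\rho(t)\to0$ implies
\begin{equation}\label{eq:logL}
c\log\big(1+L(\sqrt T)\big)-C_X\le\int_1^T\rho(t)\frac{\D t}{t}\le C\log\big(1+L(\sqrt T)\big)+C_X.
\end{equation}
If the variance is finite, all terms are bounded. So assume that $\ell(t)\coloneqq\tr V_t\to\infty$, and fix $a$ with $\rho\le1/8$ on $[a,\infty)$. For $T\ge a$ we have $c_X\ell(T)\le\det V_T\le\ell(T)^d$. By Lemma~\ref{lem:det}, \eqref{eq:logL} therefore holds for $T\ge a$ with $\log\ell(T)$ in place of $\log(1+L(\sqrt T))$.

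It remains to compare $\ell(T)$ with $L(\sqrt T)$ for large $T$. The ball of radius $\sqrt T$ lies in $\mE_{C_XT}$, so Lemma~\ref{lem:growth}(b) gives $L(\sqrt T)\le C_X\ell(T)$. The same lemma gives $\ell(T)\le C_X\sqrt T$, so $T'\coloneqq T/\ell(T)$ lies in $[a,T]$. On $\mE_{T'}$ we have $|v|^2\le T'\ell(T')\le T$, and hence
\[
\tr\Sigma+L(\sqrt T)\ge\ell(T')\ge\tfrac34\sqrt{T'/T}\,\ell(T)=\tfrac34\sqrt{\ell(T)}.
\]
This proves~\eqref{eq:logL}. With (a), it gives (b) for $\sC$ and the upper bound for $\sK$.

Let $\rho^{(j)}$ and $L^{(j)}$ be the functions $\rho$ and $L$ of the $j$-th coordinate of $X$. The Kolmogorov distance dominates that of each marginal. So Corollary~\ref{cor:lower} and~\eqref{eq:zeta} in dimension one give
\begin{equation}\label{eq:marg}
D_\sK(t)\ge c\,\rho^{(j)}(t),\qquad j=1,\ldots,d,\ t>0,
\end{equation}
for any process $X$. In the DoA it follows that $\rho^{(j)}(t)\to0$. Apply~\eqref{eq:logL} to each coordinate and use $L\le\sum_jL^{(j)}$.
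\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Under (a), Corollary~\ref{cor:rho} and Theorem~\ref{thm:cumul}(a) give (b) for $\sC$, and hence for $\sK$. If $X$ is also non-singular, then~\eqref{eq:order-tv} gives $D_\sB\le CD_\sC$ at large times, which proves (d). Conversely, (b) and (d) each imply $t^{-1}D_\sK(t)\in\Loc$. By~\eqref{eq:marg} and Corollary~\ref{cor:rho}, every coordinate then has finite variance.

Next, Corollary~\ref{cor:lower} and~\eqref{eq:zeta} give
\begin{equation}\label{eq:wq-rho}
w_q(t)\ge c\,\rho(t)\qquad\text{for all }q>0,
\end{equation}
so (c) implies (a). The implication (a)$\implies$(c) is Proposition~\ref{prop:wass}(a) below.
\end{proof}

\section{Proofs of Theorem~\ref{thm:wass} and of the implication \texorpdfstring{$\mathrm{(a)}\implies\mathrm{(c)}$}{(a) implies (c)} in Theorem~\ref{thm:equiv}}\label{sec:wass}

In this section constants may depend on $q$ and, from Proposition~\ref{prop:wass} onwards, on $X$. Both theorems rest on the following bounds.

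\begin{proposition}\label{prop:wass}
Suppose $\E[|X_1|^{\max\{2,q\}}]<\infty$.\\
{\rm(a)} If $q\in(0,1]$, then $t^{-1}w_q(t)\in\Loc$.\\
{\rm(b)} If $q>1$, there are $t_0,K_0\ge1$ such that, for $t\ge t_0$ and $r\coloneqq K\sqrt t$,
\begin{align}
w_q(t)&\le C\bigg(\big(K^{q-2}\lambda_q(r)\big)^{1/q}+\frac{e^{CK^2}}{\sqrt t}\int_{|v|\le r}|v|^3\nu(\D v)+t^{-1/6}\bigg)&&\text{for }K\ge1,\label{eq:w-up}\\
w_q(t)&\ge c\big(K^{q-2}\lambda_q(r)\big)^{1/q}-Ce^{-cK^2}&&\text{for }K\ge K_0.\label{eq:w-low}
\end{align}
\end{proposition}

The next lemma adapts to infinitely divisible laws the idea, used by Bonis~\cite{Bonis}, of bounding $\mW_q$ by the velocity of a Gaussian-smoothed interpolation. Its constants depend only on $d$ and $q$.

\begin{lemma}\label{lem:transport}
Let $R$, $\Pi$ and $G_1$ be as in~\eqref{eq:interp}, let $Z$ be independent of them and let $\kappa>0$. Then
\[
\mW_q(R+\kappa Z,G_1+\kappa Z)\le
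\begin{dcases}
C\kappa^{q-3}\int|v|^3\Pi(\D v),&0<q\le1,\\
C\kappa^{-2}\int|v|^3e^{q|v|^2/\kappa^2}\Pi(\D v),&q>1.
\end{dcases}
\]
\end{lemma}

\begin{proof}
Let $q\le1$. By Kantorovich--Rubinstein duality for the metric $|x-y|^q$, it suffices to compare expectations of bounded functions $f$ with $|f(x)-f(y)|\le|x-y|^q$. The function $x\mapsto\E f(x+\kappa Z)$ lies in $C_b^\infty$, and its third derivatives are bounded by $C\kappa^{q-3}$. Apply~\eqref{eq:interp} to it and use Taylor's formula.

Let $q>1$, $N_s\coloneqq R_s+G_{1-s}+\kappa Z$ and $f\in C_c^\infty$. Write $f(x+v)-f(x)=\int_0^1\ip{v}{\nabla f(x+\theta v)}\D\theta$. A Gaussian change of measure and Gaussian integration by parts give
\begin{align*}
\E\ip{v}{\nabla f(N_s+\theta v)}&=\E\big[\ip{v}{\nabla f(N_s)}e^{\theta\ip{v}{Z}/\kappa-\theta^2|v|^2/(2\kappa^2)}\big],\\
\E\ip{v}{\nabla^2f(N_s)v}&=\E\big[\ip{v}{\nabla f(N_s)}\ip{v}{Z}/\kappa\big].
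\end{align*}
Put $H(y,z)\coloneqq e^{\ip{y}{z}-|y|^2/2}-1-\ip{y}{z}$. Then~\eqref{eq:interp} becomes
\[
\frac{\D}{\D s}\E f(N_s)=\E\ip{\nabla f(N_s)}{\Gamma(Z)},\qquad
\Gamma(z)\coloneqq\int\int_0^1vH(\theta v/\kappa,z)\,\D\theta\,\Pi(\D v).
\]
So the laws $\mu_s$ of $N_s$ solve the continuity equation with velocity $b_s(x)\coloneqq\E[\Gamma(Z)\,|\,N_s=x]$. For a weakly continuous solution with finite $q$-th moments, $\mW_q(\mu_0,\mu_1)\le\int_0^1\|b_s\|_{L^q(\mu_s)}\D s$ by~\cite[Thm~8.3.1]{AGS}. By Jensen's inequality this is at most $\|\Gamma(Z)\|_{L^q}$.

Finally, $\|H(y,Z)\|_{L^q}\le C|y|^2e^{q|y|^2}$. For $|y|\le1$ this is Taylor's formula. For $|y|>1$ it follows from $\|e^{\ip{y}{Z}-|y|^2/2}\|_{L^q}=e^{(q-1)|y|^2/2}$. Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wass}]
\underline{Step 1: upper bounds.} Fix $r_0\ge1$ such that $V(r_0^2I)\succeq\kappa_0^2I$ for some $\kappa_0>0$. Let $K\ge1$, and take $t\ge r_0^2$ large enough that $t\nu(\{|v|>\sqrt t\})\le1/4$. For a suitable $A$,
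\[
(X_t-A)/\sqrt t=R'+R''+J,
\]
with independent summands. The vector $R'$ contains the Gaussian part and the compensated jumps of $X$ of size at most $r_0$. The vector $R''$ contains the compensated jumps of size in $(r_0,r]$, and $J$ is the sum of the larger jumps. Let $G'$ and $G$ be centred Gaussian vectors with covariances $V(r_0^2I)$ and $V(r^2I)$, with $G'$ independent of $R''$. Take $B=(tV(r^2I))^{1/2}$. Since $\|\sqrt t\,B^{-1}\|\le1/\kappa_0$,
\begin{equation}\label{eq:three}
w_q(t)\le C\big(\mW_q(J,0)+\mW_q(R',G')+\mW_q(G'+R'',G)\big).
\end{equation}

For the first term,
\[
\E[|J|^q]\le Ct\int_{|v|>r}|v/\sqrt t|^q\nu(\D v)=CK^{q-2}\lambda_q(r).
\]
For $q\le1$ this is subadditivity. For $q>1$ use $|\sum_{i\le n}x_i|^q\le n^{q-1}\sum_{i\le n}|x_i|^q$ and the fact that the number of jumps in $J$ is Poisson with mean at most $1/4$.

For the second term, the L\'evy measure of $R'$ is supported in the ball of radius $r_0/\sqrt t$ and has third absolute moment at most $Ct^{-1/2}$. Lemma~\ref{lem:transport} with $p\coloneqq\max\{q,2\}$ in place of $q$ and $\kappa=t^{-1/6}$ gives
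\[
\mW_p(R',G')\le C(\kappa+\kappa^{-2}t^{-1/2})\le Ct^{-1/6}.
\]
Hence $\mW_q(R',G')\le Ct^{-\min\{q,1\}/6}$.

For the third term, $G'$ has $\kappa_0Z$ as an independent summand, so Lemma~\ref{lem:transport} applies with $\kappa=\kappa_0$. It gives the bound $Ce^{CK^2}t^{-1/2}\int_{|v|\le r}|v|^3\nu(\D v)$. This proves~\eqref{eq:w-up}.

For $q\le1$, take $K=1$ to obtain
\[
w_q(t)\le Ct^{-q/6}+Ct\int\min\big\{|v|t^{-1/2},|v|^3t^{-3/2}\big\}\nu(\D v).
\]
Part (a) follows, since $\int_0^\infty\min\{|v|t^{-1/2},|v|^3t^{-3/2}\}\D t=4|v|^2$.

\underline{Step 2: the lower bound.} By~\eqref{eq:w-up} with $K=1$ and dominated convergence, $w_q(t)\to0$. For large $t$ we may therefore restrict the infimum to those $Y=B^{-1}(X_t-A)$ with $\mW_q(Y,Z)\le\zeta_0/2$. By~\eqref{eq:zeta} and Corollary~\ref{cor:lower}, $BB^\intercal\preceq2S(t)\preceq CtI$. Thus $|B^{-1}v|\ge c_1|v|/\sqrt t$ for a constant $c_1>0$.

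Let $Y'$ be $Y$ with the jumps of $X$ larger than $r$ removed. It is independent of these jumps, and $\p(Y'\ne Y)\le1/4$. Since $\E|Y|\le\E|Z|+\zeta_0/2$, there is a constant $C_1$ with $\p(|Y'|\le C_1)\ge1/2$. Let $K\ge K_0\coloneqq\max\{1,4C_1/c_1\}$ and $y\coloneqq c_1K/4$. Suppose that $|Y'|\le C_1$ and that exactly one jump $v$ up to time $t$ is larger than $r$. Then $|Y|-y\ge c_1|v|/(2\sqrt t)$. Consequently
\[
\E\big[(|Y|-y)_+^q\big]\ge\tfrac12e^{-1/4}\,t\int_{|v|>r}\Big(\frac{c_1|v|}{2\sqrt t}\Big)^q\nu(\D v)=cK^{q-2}\lambda_q(r).
\]
The map $x\mapsto(|x|-y)_+$ is $1$-Lipschitz, so
\[
\mW_q(Y,Z)\ge\|(|Y|-y)_+\|_{L^q}-\|(|Z|-y)_+\|_{L^q}.
\]
The last norm is at most $Ce^{-cK^2}$, which proves~\eqref{eq:w-low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wass}]
Let $q>2$. If $\E[|X_1|^q]=\infty$, then $w_q\equiv\infty$. Otherwise~\eqref{eq:w-up} with $K=1$ shows that $w_q$ decays polynomially. From now on $q\in(1,2]$ and $\phi\coloneqq\phi_q$.

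\underline{Step 1: reductions.} The function $\phi$ is increasing and satisfies
\[
\phi(2x)\le C\phi(x),\qquad\phi(xy)\le y^{1/q}\phi(x)\ \ (0<y\le1),\qquad\phi(x)/x\to\infty\ \ (x\downarrow0).
\]
Also $\lambda_q(r')\le2\lambda_q(r)$ for $r\le r'\le2r$. Put $a_0\coloneqq1+\lambda_q(1)$ and $a_j\coloneqq\lambda_q(2^j)$ for $j\ge1$. Then~\eqref{eq:crit} is equivalent to $\sum_j\phi(a_j)<\infty$. This implies $\sum_ja_j<\infty$, and hence finite variance, because $a_j\ge4^j\nu(\{|v|>2^j\})$. The integrability of $t^{-1}w_q(t)$ also implies finite variance, by~\eqref{eq:wq-rho} and Corollary~\ref{cor:rho}. So we may assume that the variance is finite, and then $a_j\to0$.

\underline{Step 2: an envelope.} The sequence $(a_j)$ may be irregular, so we replace it by
\[
\ve_k\coloneqq\max_{j\ge0}a_j2^{-|j-k|/2},\qquad\text{and set}\qquad P\coloneqq\{j\ge0:\ve_j=a_j\}.
\]
Then $\ve_k\to0$, $\ve_k\ge\max\{a_k,2^{-k/2}\}$ and $2^{-1/2}\le\ve_{k+1}/\ve_k\le2^{1/2}$. If the maximum defining $\ve_k$ is attained at $j$, then $j\in P$. Indeed, for every $i$,
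\[
a_i2^{-|i-j|/2}\le a_i2^{-|i-k|/2}2^{|j-k|/2}\le\ve_k2^{|j-k|/2}=a_j.
\]
Hence $\phi(\ve_k)\le\sum_{j\in P}2^{-|j-k|/(2q)}\phi(a_j)$. Summing over $k$ gives
\begin{equation}\label{eq:series}
\sum_{j\in P}\phi(a_j)\le\sum_{j\ge0}\phi(a_j)\le\sum_{k\ge0}\phi(\ve_k)\le C\sum_{j\in P}\phi(a_j).
\end{equation}

For a parameter $\theta>0$, let $K_k^2\coloneqq\theta\log(e+1/\ve_k)$ and $t_k\coloneqq4^k/K_k^2$. Then $K_k\to\infty$, $K_{k+1}/K_k\to1$ and $t_{k+1}/t_k\to4$. For large $k$ and $t\in[t_k,t_{k+1}]$, we use Proposition~\ref{prop:wass}(b) with $r=2^k$, so that $K=2^k/\sqrt t\in[K_k/3,K_k]$. With constants depending on $\theta$, the main term satisfies
\begin{equation}\label{eq:main-term}
\big(K^{q-2}\lambda_q(r)\big)^{1/q}\asymp(a_k/\ve_k)^{1/q}\phi(\ve_k).
\end{equation}

\underline{Step 3: sufficiency.} We have
\[
\int_{|v|\le2^k}|v|^3\nu(\D v)\le C+8\sum_{j<k}2^ja_j\le C2^k\ve_k.
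\]
So the middle term in~\eqref{eq:w-up} is at most $CK_k(e+1/\ve_k)^{C\theta}\ve_k$. Choose $\theta$ so small that $C\theta<1-1/q$. This term is then $o(\phi(\ve_k))$. By~\eqref{eq:main-term}, $w_q(t)\le C(\phi(\ve_k)+t^{-1/6})$ on $[t_k,t_{k+1}]$ for all large $k$. Thus~\eqref{eq:crit} and~\eqref{eq:series} imply $t^{-1}w_q(t)\in\Loc$.

\underline{Step 4: necessity.} Now choose $\theta$ so large that the error in~\eqref{eq:w-low} is at most $C\ve_k$, which is $o(\phi(\ve_k))$. By~\eqref{eq:main-term}, $w_q(t)\ge c\phi(a_k)$ on $[t_k,t_{k+1}]$ for all large $k\in P$. These intervals have disjoint interiors, and their $t^{-1}\D t$-measures tend to $\log4$. Hence $t^{-1}w_q(t)\in\Loc$ implies $\sum_{k\in P}\phi(a_k)<\infty$. By~\eqref{eq:series}, this gives~\eqref{eq:crit}.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:equiv} and~\ref{thm:cumul}(c) show that $\int_0^\infty t^{-1}D_\sC(t)\D t$ is finite exactly when $V_t$ has invertible finite limits at both zero and infinity. These limits are $\Sigma$ and the covariance of $X_1$.

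When the variance is finite, the triangle inequality also identifies all normalisations that make the convex distance integrable. They are those for which $A(t)+B(t)Z$ is at integrable convex distance from $A_*(t)+S(t)^{1/2}Z$. Such a normalisation need not give convergence along all times, since $B$ may be altered on a null set. Some regularity is thus still needed for the last assertion of~\cite[Thm~1.1]{GKM}, although not for the equivalence.

Several questions are not settled here. We have not tracked how the constants depend on $d$. For $d\ge2$ the Kolmogorov distance is not affine invariant, and we determine the size of its integral but not its order at each time. For $q>1$ the integrability criterion is exact, but we identify the pointwise order of $w_q$ only for regular tails such as those in Example~\ref{ex}. Finally, the proof of the lower bound uses infinite divisibility, so random walks would need a separate argument.

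\begin{thebibliography}{99}\small

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. 2nd ed., Birkh\"auser, 2008.

\bibitem{App} D.~Applebaum. \emph{L\'evy Processes and Stochastic Calculus}. 2nd ed., Cambridge University Press, 2009.

\bibitem{Autran} A.~Autran. Second-order Wasserstein response for L\'evy laws. arXiv:2610.01411, 2026.

\bibitem{BGM} D.~Bang, J.~Gonz\'alez C\'azares and A.~Mijatovi\'c. A Gaussian approximation theorem for L\'evy processes. \emph{Statist. Probab. Lett.} 178:109187, 2021.

\bibitem{Bentkus} V.~Bentkus. On the dependence of the Berry--Esseen bound on dimension. \emph{J. Statist. Plann. Inference} 113:385--402, 2003.

\bibitem{Bonis} T.~Bonis. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields} 178:827--860, 2020.

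\bibitem{DMR} J.~Dedecker, F.~Merlev\`ede and E.~Rio. Normal approximation for partial sums: general convex costs. arXiv:2603.01909, 2026.

\bibitem{Egorov} V.~A. Egorov. On the rate of convergence to the normal law equivalent to the existence of the second moment. \emph{Teor. Veroyatnost. i Primenen.} 18(1):180--185, 1973.

\bibitem{FKK} N.~Friedman, M.~Katz and L.~H. Koopmans. Convergence rates for the central limit theorem. \emph{Proc. Nat. Acad. Sci. U.S.A.} 56:1062--1065, 1966.

\bibitem{GKM} J.~Gonz\'alez C\'azares, D.~Kramer-Bang and A.~Mijatovi\'c. Multivariate CLT for L\'evy processes: convergence rates without moment assumptions. arXiv:2510.06891, 2025.

\bibitem{HK} M.~G. Hahn and M.~J. Klass. Matrix normalization of sums of random vectors in the domain of attraction of the multivariate normal. \emph{Ann. Probab.} 8:262--280, 1980.

\bibitem{Hall} P.~Hall. \emph{Rates of Convergence in the Central Limit Theorem}. Pitman, 1982.

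\bibitem{HallBarbour} P.~Hall and A.~D. Barbour. Reversing the Berry--Esseen inequality. \emph{Proc. Amer. Math. Soc.} 90:107--110, 1984.

\bibitem{Heyde} C.~C. Heyde. On the uniform metric in the context of convergence to normality. \emph{Z. Wahrsch. Verw. Gebiete} 25:83--95, 1973.

\bibitem{HN} C.~C. Heyde and T.~Nakata. On the asymptotic equivalence of $L_p$ metrics for convergence to normality. \emph{Z. Wahrsch. Verw. Gebiete} 68:97--106, 1984.

\bibitem{HPS} C.~Houdr\'e, V.~P\'erez-Abreu and D.~Surgailis. Interpolation, correlation identities, and inequalities for infinitely divisible variables. \emph{J. Fourier Anal. Appl.} 4:651--668, 1998.

\bibitem{MR} E.~Mariucci and M.~Rei\ss. Wasserstein and total variation distance between marginals of L\'evy processes. \emph{Electron. J. Stat.} 12:2482--2514, 2018.

\bibitem{Maronna} R.~A. Maronna. Robust M-estimators of multivariate location and scatter. \emph{Ann. Statist.} 4:51--67, 1976.

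\bibitem{Rao} R.~Ranga Rao. Relations between weak and uniform convergence of measures with applications. \emph{Ann. Math. Statist.} 33:659--680, 1962.

\bibitem{Rio} E.~Rio. Upper bounds for minimal distances in the central limit theorem. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45:802--817, 2009.

\bibitem{RozTPA} L.~V. Rozovskii. On the accuracy of the remainder term estimation in the central limit theorem. \emph{Teor. Veroyatnost. i Primenen.} 23(4):744--761, 1978.

\bibitem{RozUp} L.~V. Rozovskii. An estimate of the speed of convergence in the multidimensional central limit theorem without moment hypotheses. \emph{Math. Notes} 23:343--351, 1978.

\bibitem{RozLow} L.~V. Rozovskii. A lower bound of the remainder term in the central limit theorem. \emph{Math. Notes} 24:715--719, 1978.

\bibitem{Sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

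\bibitem{SSW} R.~L. Schilling, P.~Sztonyk and J.~Wang. Coupling property and gradient estimates of L\'evy processes via the symbol. \emph{Bernoulli} 18:1128--1149, 2012.

\end{thebibliography}

\appendix
\section{Construction of the scaling matrix}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:S}]
The map $V$ is non-decreasing. If $M_n\downarrow M$, then $\mE(M_n)\downarrow\mE(M)$, and so $V(M_n)\downarrow V(M)$. Fix $t>0$. By dominated convergence, $\|V(rI)\|/r\to0$ as $r\to\infty$. So there is $r_1$ with $t\|V(rI)\|<r$ for all $r\ge r_1$. The iteration $M_0\coloneqq r_1I$, $M_{n+1}\coloneqq tV(M_n)$ is therefore non-increasing, and its limit $S(t)$ solves $M=tV(M)$.

Suppose $0\preceq M\preceq tV(M)$ and let $r\coloneqq\|M\|$. Then $M\preceq tV(rI)$, which forces $r<r_1$. Thus $M\preceq M_0$, and by induction $M\preceq M_n$ for all $n$. Hence $M\preceq S(t)$.

For $s\le t$ we have $S(s)=sV(S(s))\preceq tV(S(s))$, so $S(s)\preceq S(t)$. It follows that $V_s=V(S(s))\preceq V(S(t))=V_t$.

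Finally, the kernels of $V(rI)$ decrease with $r$. A vector $u$ lying in all of them makes $\ip{u}{X_1}$ constant, so $u=0$. Hence $V(rI)$ is invertible for some $r>0$. For large $t$ we then have $rI\preceq tV(rI)$, and so $S(t)\succeq rI$.
\end{proof}

\end{document}
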